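\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Birkhoff sections from one polygon]{Birkhoff sections with two boundary components from one polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsang's theorem that every transitive pseudo-Anosov flow on a closed 3-manifold admits a Birkhoff section with two embedded boundary components. The section comes from a single polygon in the orbit space whose opposite sides are identified by deck transformations. The proof uses no veering triangulations, does not assume that Birkhoff sections exist, and applies to non-orientable manifolds.
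\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A Birkhoff section for a flow on a 3-manifold is a surface that is bounded by closed orbits, is transverse to the flow elsewhere, and meets every orbit in bounded time. Its first return map describes the flow in two-dimensional terms. Fried \cite{Fri83} proved that transitive Anosov flows have Birkhoff sections, and Brunella \cite{Bru95} did the same for transitive pseudo-Anosov flows. Both assemble the section from many small pieces, each bringing its own boundary orbits. Tsang showed that two boundary components always suffice.

\begin{thm}[{\cite[Theorem 1.2]{Tsa24}}] \label{thm:main}
Every transitive pseudo-Anosov flow on a closed 3-manifold admits a Birkhoff section that has exactly two boundary components, each of them embedded onto a closed orbit.
\end{thm}

The purpose of this paper is to give a short and direct proof of Theorem~\ref{thm:main}. Its inputs are the basic structure of the orbit space, the density of closed orbits, and the $C^1$ linearization of a planar saddle. The theorem of Fried and Brunella is not among them, so it is reproved along the way. The section we obtain is embedded, boundary included, and its two boundary orbits are distinct and nonsingular.

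\subsection{Context and earlier work}

The proof in \cite{Tsa24} is carried out on oriented manifolds. It removes closed orbits until the flow has no perfect fits, places a veering triangulation transverse to the flow with control on the position of its edges, and joins pieces of the shearing decomposition to two helicoids. The helicoids are tuned so that the boundary along the removed orbits cancels. That method also bounds the Euler characteristic of the section and the complexity of its boundary in terms of the triangulation \cite[Section 6]{Tsa24}. These bounds are not part of Theorem~\ref{thm:main}, and we do not recover them.

For skew $\R$-covered Anosov flows, Marty \cite[Theorem F]{Mar23} obtained a section with one boundary component. He starts from an existing section and merges its boundary orbits by adding Fried's pairs of pants. By Asaoka, Bonatti and Marty \cite{ABM22}, no other Anosov flow on an orientable manifold has such a section, so the number two in Theorem~\ref{thm:main} is optimal.

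The closest ancestor of our construction is Fried's pair of pants \cite{Fri83}. This is a small transverse quadrilateral with periodic corners, whose sides are identified in pairs by the flow. Versions of it built near homoclinic orbits appear in \cite{CM22} and \cite{CHR25}. We borrow two other ideas. Lifting a region of the orbit space to a transverse surface is how Barbot \cite{Bar95} turns lozenges into Birkhoff annuli. Finding a section as a level set of a circle-valued function that increases along the flow goes back to Schwartzman \cite{Sch57}; see also \cite{Fri82}. Our contribution is to replace the many small quadrilaterals by one large polygon, with a gluing pattern that leaves no boundary to merge or cancel.

\subsection{Method of constructing the section}

If $n$ is odd, then gluing the opposite sides of a $2n$-gon gives an orientable surface in which the vertices fall into exactly \emph{two} classes. We realize this gluing in the orbit space.

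Draw a $2n$-gon with alternately stable and unstable sides, so large that it contains a lift of every orbit. Since $n$ is odd, each stable side is opposite an unstable one. By transitivity, we can put the $i^{\text{th}}$ pair of opposite sides on the stable and unstable leaves of one closed orbit $\delta_i$. Flowing many times around $\delta_i$ carries an arc close to the stable side onto an arc close to the unstable side. So after a small perturbation of the polygon, its opposite sides are identified by deck transformations.

The two classes of vertices are then two closed orbits. One visits $\delta_0, \dots, \delta_{n-1}$ in this cyclic order, and the other visits them in the reverse order. The glued polygon is an immersed transverse surface bounded by these two orbits, and a sum along flow lines replaces it with an embedded one.

\subsection{Outline of the paper}

Section~\ref{sec:background} states the facts that we use. Section~\ref{sec:polygons} builds the polygon. Section~\ref{sec:sections} turns it into a Birkhoff section and proves Theorem~\ref{thm:main}. Section~\ref{sec:questions} records two questions.

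{\bf Notational conventions.}
\begin{itemize}
    \item $\phi$ is a transitive pseudo-Anosov flow on a closed 3-manifold $M$, which need not be orientable. Lifts of $\phi$ are also written $\phi$.
    \item $G$ is the deck group of the universal cover $\widetilde{M} \to M$, and $G^+$ is its orientation preserving subgroup.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Pseudo-Anosov flows}

We use the definition in \cite[Section 2.1]{Tsa24}. Thus $\phi$ is tangent to a continuous nowhere vanishing vector field. Outside finitely many \textit{singular} closed orbits, it is $C^\infty$ and has a hyperbolic splitting. Near a singular orbit, it is modeled on the suspension of a saddle with at least three prongs. \textit{Transitive} means that some orbit is dense. Until the last paragraph of the proof of Proposition~\ref{prop:section}, smoothness of maps is required only away from the singular orbits, and along them we ask only for continuity.

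The \textit{orbit space} $\OO$ is the space of flow lines in $\widetilde{M}$, with its action of $G$. A point of $\OO$ is \textit{periodic} or \textit{singular} if it lies over a closed or singular orbit respectively, and \textit{regular} if it is not singular. We use the following standard facts; see \cite[Section 4]{FM01} and \cite[Theorem 2.5]{BFM25}.

\begin{enumerate}[label=(O\arabic*)]
    \item \label{O:plane} $\OO$ is a plane, and the flow makes $\widetilde{M} \to \OO$ a principal $\R$-bundle. The singular points form a closed discrete set. Away from them, local transversals give $\OO$ a $G$-invariant smooth structure, and the stable and unstable foliations of $\phi$ project to transverse foliations of $\OO$.
    \item \label{O:periodic} Let $p$ be a regular periodic point. Then $G \cdot p$ is closed and discrete, and the two leaves through $p$ contain no singular point. The stabilizer of $p$ is generated by the element that shifts the flow line $p$ backward by one period. Near $p$, this generator acts as the first return map, which is a hyperbolic saddle. It contracts the stable leaf of $p$ to $p$, and its inverse contracts the unstable leaf to $p$.
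    \item \label{O:dense} Periodic points are dense in $\OO$.
\end{enumerate}

Transitivity enters only through \ref{O:dense}. We fix an orientation of $\OO$, which is preserved exactly by $G^+$. We also fix a compact set $K \subset \OO$ with $G \cdot K = \OO$, for instance the projection of a compact fundamental domain in $\widetilde{M}$. A \textit{rectangle} is a closed disc of regular points on which the two foliations form a product.

The next lemma is well known. We include the proof because we need it for $G^+$ rather than $G$.

\begin{lemma} \label{lemma:dense}
If $L$ is the stable or unstable leaf of a regular periodic point, then $G^+ \cdot L$ is dense in $\OO$.
\end{lemma}
\begin{proof}
Say $L$ is stable, and let $Z$ be the closure of $G^+ \cdot L$. Let $R$ be the interior of a rectangle, and suppose $R$ meets $Z$. Then a translate of $L$ crosses $R$, so it meets the unstable leaf of each periodic point $q \in R$. By \ref{O:periodic}, some element of $G^+$ contracts that leaf to $q$, hence $q \in Z$. By \ref{O:dense}, $R \subset Z$. So the regular points of $Z$ form a nonempty open and closed subset of the set of regular points, which is connected and dense.
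\end{proof}

We also use a classical local result.

\begin{thm}[Hartman \cite{Har60}] \label{thm:hartman}
Near a hyperbolic fixed point, a $C^2$ diffeomorphism of a surface is $C^1$ conjugate to its derivative at that point.
\end{thm}

\subsection{Birkhoff sections}

\begin{defn}
A \textit{Birkhoff section} is a compact cooriented surface immersed in $M$, whose boundary lies along closed orbits, whose interior is embedded and positively transverse to $\phi$, and which meets the forward and the backward orbit of every point.
\end{defn}

\section{Paired polygons} \label{sec:polygons}

\subsection{Pairings of opposite sides}

A \textit{polygon} is a closed disc in $\OO$ bounded by finitely many $C^1$ arcs of regular points, called \textit{sides}, such that consecutive sides meet transversely at their common \textit{vertex}. The interior may contain singular points, and the angles need not be convex. We orient the boundary anticlockwise.

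Suppose there are $2n$ sides, with $n \geq 3$ odd. We label them in order as
$$s_0, u_1, s_2, \dots, s_{n-1}, u_0, s_1, \dots, u_{n-1},$$
with indices in $\Z/n$, so that $s_i$ is opposite $u_i$. We name the vertices so that $s_i$ runs from $v_i^+$ to $v_i^-$. Then $u_i$ runs from $v_{i-1}^-$ to $v_{i+1}^+$, and $v_i^\pm$ is the common vertex of $s_i$ and $u_{i \mp 1}$. For example, when $n=3$ the boundary reads
$$v_0^+ \xrightarrow{s_0} v_0^- \xrightarrow{u_1} v_2^+ \xrightarrow{s_2} v_2^- \xrightarrow{u_0} v_1^+ \xrightarrow{s_1} v_1^- \xrightarrow{u_2} v_0^+.$$

\begin{defn}
A \textit{pairing} of such a polygon is a choice of elements $g_i \in G^+$ that map $s_i$ onto $u_i$, reversing the direction. In particular,
$$g_i v_i^\pm = v_{i \pm 1}^\pm.$$
So for each sign, the $n$ vertices $v_i^\pm$ lie over a single orbit $\gamma^\pm$ in $M$, and $v_0^\pm$ is fixed by $w^\pm$, where
$$w^+ = g_{n-1} \cdots g_2 g_1 g_0, \qquad w^- = g_1 g_2 \cdots g_{n-1} g_0.$$
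The pairing is \textit{simple} if $\gamma^+$ and $\gamma^-$ are distinct closed orbits and $w^\pm$ generates the stabilizer of $v_0^\pm$ in $G$.
\end{defn}

The rest of this section proves the following.

\begin{prop} \label{prop:polygon}
There is a polygon that contains $K$ in its interior and has a simple pairing.
\end{prop}

\subsection{A polygon with heteroclinic vertices}

\begin{lemma} \label{lemma:heteroclinic}
For some odd $n \geq 3$, there are points $p_i \in \OO$, $i \in \Z/n$, lying over distinct nonsingular closed orbits $\delta_i$, and a $2n$-gon $P$ with sides $\bar{s}_i, \bar{u}_i$ ordered as above, such that:
\begin{itemize}
    \item $K$ lies in the interior of $P$.
    \item $\bar{s}_i$ lies in a $G^+$-translate of the stable leaf of $p_i$.
    \item $\bar{u}_i$ lies in a $G^+$-translate of the unstable leaf of $p_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a simple closed curve of regular points that encloses $K$. Cover it by the interiors of finitely many rectangles, each of which meets it. After shrinking these slightly, no leaf contains sides of two different rectangles. Their union is then a compact connected subsurface of the plane. Its outer boundary bounds a polygon that has $K$ in its interior and whose sides are alternately stable and unstable.

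At a vertex, short pieces of the two sides span a small rectangle. Replacing these pieces by the other two sides of that rectangle raises the number of sides by two. So we can arrange that there are $2n$ sides with $n \geq 3$ odd, and we label them starting from a stable side. Choose any points $p_i$ over $n$ distinct nonsingular closed orbits, which exist by \ref{O:dense}. By Lemma~\ref{lemma:dense}, we can slide each side in turn onto a nearby leaf of the required kind.
\end{proof}

Let $c_i^\pm$ be the vertex of $P$ common to $\bar{s}_i$ and $\bar{u}_{i \mp 1}$. Its orbit in $M$ converges to $\delta_i$ in the future and to $\delta_{i \mp 1}$ in the past. Since $n \geq 3$, the ordered pairs $(i, i \mp 1)$ are all different. Hence \textit{the $2n$ vertices of $P$ lie over distinct non-closed orbits, which accumulate only on $\bigcup_i \delta_i$}.

\subsection{From heteroclinic vertices to periodic vertices}

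\begin{constr} \label{constr:closing}
Let $h_i \in G^+$ be the square of the generator that \ref{O:periodic} associates to $p_i$. Write its eigenvalues at $p_i$ as $\lambda_i$ and $\mu_i^{-1}$, with $\lambda_i, \mu_i \in (0,1)$. Theorem~\ref{thm:hartman} gives a $C^1$ chart $\psi_i : [-1,1]^2 \to \OO$, centered at $p_i$ and missing the singular points, such that
\begin{equation} \label{eq:linear}
h_i \psi_i(x, \mu_i y) = \psi_i(\lambda_i x, y) \quad \text{for all } (x,y) \in [-1,1]^2.
\end{equation}
Powers of $h_i$ move any compact segment of either leaf of $p_i$ into the corresponding axis of this chart. So there are $a_i, b_i \in G^+$ such that the charts $A_i = a_i \psi_i$ and $B_i = b_i \psi_i$ satisfy
$$\bar{s}_i \subset A_i \big( (-1,1) \times \{0\} \big), \qquad \bar{u}_i \subset B_i \big( \{0\} \times (-1,1) \big).$$
For a large integer $k$, set $g_i = b_i h_i^k a_i^{-1} \in G^+$. By (\ref{eq:linear}),
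\begin{equation} \label{eq:pairing}
g_i A_i(x, \mu_i^k y) = B_i(\lambda_i^k x, y) \quad \text{for all } (x,y) \in [-1,1]^2.
\end{equation}

\textit{Vertices.} We look for $2n$ points $(x_i^\pm, y_i^\pm) \in (-1,1)^2$ that solve the $2n$ equations
\begin{equation} \label{eq:vertices}
A_i(x_i^\pm, \mu_i^k y_i^\pm) = B_{i \mp 1}(\lambda_{i \mp 1}^k x_{i \mp 1}^\pm, y_{i \mp 1}^\pm).
\end{equation}
Regard the numbers $\lambda_i^k$ and $\mu_i^k$ as small parameters. When they are all zero, the equations become $A_i(x_i^\pm, 0) = B_{i \mp 1}(0, y_{i \mp 1}^\pm)$, and each unknown occurs in exactly one of them. The vertices $c_i^\pm$ give a solution. The Jacobian at this solution is invertible, because $\bar{s}_i$ and $\bar{u}_{i \mp 1}$ are transverse. By the implicit function theorem, (\ref{eq:vertices}) has solutions for all large $k$, converging to this one as $k \to \infty$. Let $v_i^\pm$ be the common value of the two sides of (\ref{eq:vertices}). Then $v_i^\pm \to c_i^\pm$.

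\textit{Sides.} Take the straight segment from $(x_i^+, y_i^+)$ to $(x_i^-, y_i^-)$, and let $s_i$ and $u_i$ be its images under
$$(x,y) \mapsto A_i(x, \mu_i^k y) \qquad \text{and} \qquad (x,y) \mapsto B_i(\lambda_i^k x, y)$$
respectively. By (\ref{eq:vertices}), $s_i$ joins $v_i^+$ to $v_i^-$, and $u_i$ joins $v_{i+1}^+$ to $v_{i-1}^-$. By (\ref{eq:pairing}), $g_i s_i = u_i$ and $g_i v_i^\pm = v_{i \pm 1}^\pm$.

As $k \to \infty$, these parametrized arcs converge in the $C^1$ topology to regular parametrizations of $\bar{s}_i$ and $\bar{u}_i$. So for large $k$, non-consecutive arcs are disjoint, while consecutive arcs meet only at their common endpoint and are transverse there. The simple closed curve they form is uniformly close to $\partial P$, so it winds once anticlockwise around each point of $K$. It therefore bounds a polygon $Q$ with $K$ in its interior, and $(g_i)$ is a pairing of $Q$.
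\end{constr}

The next lemma completes the proof of Proposition~\ref{prop:polygon}.

\begin{lemma} \label{lemma:simple}
For large $k$, the pairing in Construction~\ref{constr:closing} is simple.
\end{lemma}
\begin{proof}
Fix a continuous section $\zeta : \OO \to \widetilde{M}$, and let $z : \OO \to M$ be its projection. For $g \in G$ and $q \in \OO$, let $\tau_g(q)$ be the signed flow time from $\zeta(q)$ to $g^{-1} \zeta(gq)$. This is continuous in $q$, and
$$\phi_{\tau_g(q)}(z(q)) = z(gq), \qquad \tau_{g'g}(q) = \tau_g(q) + \tau_{g'}(gq).$$
Let $\alpha_i^\pm$ be the orbit segment of duration $\tau_{g_i}(v_i^\pm)$ from $z(v_i^\pm)$ to $z(v_{i \pm 1}^\pm)$.

We claim that for every neighborhood $U$ of $\bigcup_i \delta_i$ there is $T>0$ such that, for all large $k$, each $\alpha_i^\pm$ has positive duration and lies in $U$ except within time $T$ of its ends. To see this, put
$$q_j = \psi_i(\lambda_i^j x_i^\pm, \mu_i^{k-j} y_i^\pm), \qquad 0 \leq j \leq k.$$
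Then $a_i^{-1} v_i^\pm = q_0$, $h_i q_j = q_{j+1}$ and $b_i q_k = v_{i \pm 1}^\pm$. So $\alpha_i^\pm$ is obtained by flowing in steps of durations
$$\tau_{a_i^{-1}}(v_i^\pm), \quad \tau_{h_i}(q_0), \ \dots, \ \tau_{h_i}(q_{k-1}), \quad \tau_{b_i}(q_k),$$
and by compactness these are bounded independently of $k$. Moreover, $q_j$ is as close to $p_i$ as we like once $j$ and $k-j$ exceed a constant. For such $j$, the step starting at $z(q_j)$ stays in $U$, and its duration is close to $\tau_{h_i}(p_i)$, which is twice the period of $\delta_i$. This proves the claim.

For each sign, the segments $\alpha_i^\pm$ concatenate to a loop $\ell^\pm$ of duration $\tau_{w^\pm}(v_0^\pm) > 0$. So $\gamma^\pm$ is closed, and $w^\pm$ generates the stabilizer of $v_0^\pm$ exactly when $\ell^\pm$ goes once around $\gamma^\pm$.

By the observation following Lemma~\ref{lemma:heteroclinic}, there is a small closed transverse disc $W$, centered at $z(c_0^+)$, that misses $\bigcup_i \delta_i$ and meets the orbits of the $2n$ points $z(c_i^\pm)$ only at its center. Apply the claim with $U = M \setminus W$. Every passage of $\ell^\pm$ through $W$ then occurs within time $T$ of one of the junctions $z(v_i^\pm)$. As $k \to \infty$, the segment $\phi_{[-T,T]}(z(v_i^\pm))$ converges to $\phi_{[-T,T]}(z(c_i^\pm))$. So for large $k$, the segment through $z(v_0^+)$ meets $W$ exactly once, and the other $2n-1$ segments miss $W$.

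Thus $\ell^+$ passes through $W$ exactly once, and $\ell^-$ never does. It follows that $\ell^+$ goes once around $\gamma^+$ and that $\gamma^- \neq \gamma^+$. The same argument at $z(c_0^-)$ shows that $\ell^-$ goes once around $\gamma^-$.
\end{proof}

\section{Constructing Birkhoff sections} \label{sec:sections}

In this section, $Q$ is any polygon that contains $K$ in its interior and has a simple pairing $(g_i)$.

\subsection{From paired polygons to transverse surfaces}

\begin{constr} \label{constr:surface}
Let $V = G \cdot \{v_0^+, v_0^-\}$, a closed discrete set of regular points. Make a $C^1$-small perturbation of each $s_i$ that fixes its endpoints, and the corresponding perturbation of $u_i = g_i s_i$, so that the sides are smooth and meet $V$ only at their endpoints.

Let $\widehat{\OO}$ be obtained from $\OO$ by blowing up each point of $V$ to its circle of tangent rays. Pull back $\widetilde{M} \to \OO$ to a principal $\R$-bundle $N \to \widehat{\OO}$. Then $\widehat{M} = N/G$ is the usual blow-up of $M$ along $\gamma^+ \cup \gamma^-$. It is compact and carries a lift of $\phi$. Its two boundary components are tori, because $w^\pm \in G^+$. Write $\pi : \widehat{M} \to M$ for the blow-down map. The fibers of $\pi$ over $\gamma^+ \cup \gamma^-$ are the \textit{meridians}.

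Let $\widehat{Q}$ be the closure of $Q \setminus V$ in $\widehat{\OO}$. Each vertex of $Q$ becomes an arc of $\partial \widehat{Q}$. Each point of $V$ in the interior of $Q$ becomes a circle, which we call a \textit{small circle}. Since $g_i$ preserves the orientation of $\OO$ and reverses the direction of the side, $\widehat{Q}$ and $g_i \widehat{Q}$ abut along $u_i$ from opposite sides. So gluing each $s_i$ to $u_i$ by $g_i$ yields a compact surface $\Sigma$ that is locally modeled on $\widehat{\OO}$. Its boundary consists of the small circles and two more circles $C^+$ and $C^-$, where $C^\pm$ is formed by the arcs at the vertices $v_i^\pm$.

The same elements $g_i$ glue $N|_{\widehat{Q}}$ into a principal $\R$-bundle $E \to \Sigma$. The covering $N \to \widehat{M}$ induces a map $F : E \to \widehat{M}$, which is a local diffeomorphism of manifolds with boundary and carries the $\R$-action to the flow. It is onto, because $K$ lies in the interior of $Q$ and $G \cdot K = \OO$. Every principal $\R$-bundle over $\Sigma$ is trivial, so we may write
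$$F : \Sigma \times \R \to \widehat{M}, \qquad F(\xi, t) = \phi_t(f(\xi)).$$

The map $\pi f$ sends each boundary circle of $\Sigma$ to $\gamma^+$ or $\gamma^-$. On a small circle it has degree zero, since it lifts to a flow line in $\widetilde{M}$. On $C^\pm$, suitably oriented, it has degree one. Indeed, one circuit of $C^\pm$ lifts to a path in the flow line $v_0^\pm$ whose endpoints differ by the generator $w^\pm$ of the stabilizer.

Changing the trivialization replaces $f(\xi)$ by $\phi_{r(\xi)}(f(\xi))$, where $r : \Sigma \to \R$ is an arbitrary smooth function. This can turn $\pi f : \partial \Sigma \to \gamma^+ \cup \gamma^-$ into any smooth map homotopic to it. We may therefore assume that \textit{$\pi f$ is constant on each small circle and restricts to a diffeomorphism $C^\pm \to \gamma^\pm$}.
\end{constr}

\subsection{From transverse surfaces to Birkhoff sections}

\begin{prop} \label{prop:section}
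There is a Birkhoff section that is embedded in $M$ and has boundary $\gamma^+ \cup \gamma^-$.
\end{prop}
\begin{proof}
Since $F$ is open and onto and $\widehat{M}$ is compact, there is $T>0$ with $F(\Sigma \times (-T,T)) = \widehat{M}$. Choose a smooth map $\beta : \R \to \R/\Z$ that vanishes outside $(-T,T)$, has $\beta'>0$ on $(-T,T)$, and satisfies $\int \beta' = 1$. Define
$$\theta : \widehat{M} \to \R/\Z, \qquad \theta(y) = \sum_{(\xi,t) \in F^{-1}(y)} \beta(t).$$
Only preimages in the compact set $\Sigma \times [-T,T]$ contribute. So near any point, the sum runs over finitely many local inverses of $F$, and $\theta$ is smooth. Its derivative along the flow is the continuous function $\sum \beta'(t)$, which is positive everywhere by the choice of $T$.

Next we restrict $\theta$ to a meridian $m$, say over a point of $\gamma^+$. By the last sentence of Construction~\ref{constr:surface}, and because $\gamma^+ \neq \gamma^-$, the set $F^{-1}(m)$ consists of:
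\begin{itemize}
    \item circles lying over small circles, on each of which $t$ is constant;
    \item a single line in $C^+ \times \R$, on which $t$ is a global coordinate.
\end{itemize}
The circles contribute nothing to the derivative of $\theta$ along $m$. The line is immersed in $m$ by $F$, and we orient $m$ in the direction of increasing $t$. Then the derivative of $\theta$ along $m$ is nonnegative, and its integral over $m$ is $\int \beta' = 1$. So $\theta$ is monotone of degree one on every meridian.

We now make this derivative strictly positive. Identify each boundary torus with $(\R/\Z)^2$ so that the meridians are the horizontal circles. On it, $\theta$ is homotopic to a linear map $\theta_0$, which has degree one, hence positive derivative, on each meridian. The difference $\theta_0 - \theta$ lifts to a real function on $\partial \widehat{M}$. Extend that to a smooth function $\rho : \widehat{M} \to \R$ supported near the boundary, and replace $\theta$ by $\theta + \epsilon \rho$. For small $\epsilon>0$, the derivative along the flow is still positive, and the derivative along meridians is $(1-\epsilon) \theta' + \epsilon \theta_0' > 0$.

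Let $\widehat{S} = \theta^{-1}(0)$. This is a compact properly embedded surface, positively transverse to the flow, that meets each meridian transversely in exactly one point. The derivative of $\theta$ along the flow is bounded below by a positive constant, so every point reaches $\widehat{S}$ in bounded forward and backward time. The map $\pi$ collapses only the meridians, and along $\partial \widehat{M}$ the kernel of $d\pi$ is tangent to them. Hence $\pi$ embeds $\widehat{S}$ in $M$, as a surface $S$ with boundary $\gamma^+ \cup \gamma^-$.

It remains to consider the finitely many points where $S$ meets a singular orbit. There we know only that $\theta$ is continuous and strictly increasing along the flow. Take a small smooth transverse disc $D$ centered at such a point. Near the center, $S$ is the graph $\{\phi_{r(y)}(y) : y \in D\}$ of a continuous function $r$ that vanishes at the center and is smooth elsewhere. Cutting off $r$ to zero in a very small neighborhood of the center makes $S$ smooth and transverse there too. This only slides $S$ along the flow inside a small flow box, so its other properties are unchanged.
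\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:section} to the polygon given by Proposition~\ref{prop:polygon}.
\end{proof}

\section{Discussion and further questions} \label{sec:questions}

The construction works for all large $k$, and the proof of Lemma~\ref{lemma:simple} shows that the periods of $\gamma^\pm$ tend to infinity with $k$. So the boundary in Theorem~\ref{thm:main} can be chosen to avoid any given finite set of closed orbits. On the other hand, we have made no estimate of $n$ or $k$.

\begin{quest}
Can the polygon be chosen efficiently from a Markov partition or a veering triangulation, so as to improve the bounds in \cite[Section 6]{Tsa24}?
\end{quest}

The obstruction in \cite{ABM22} to having one boundary component relies on the signs of boundary orbits, which are defined using an orientation of $M$.

\begin{quest}
Does every transitive pseudo-Anosov flow on a closed non-orientable 3-manifold admit a Birkhoff section with one boundary component?
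\end{quest}

\end{document}
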